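\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\haus}{\mathcal H}
\newcommand{\lm}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\poly}[1]{\mathcal P_{#1}}
\newcommand{\mass}{\mathbf M}
\newcommand{\bdry}{\partial}
\newcommand{\forms}{W_d^{q,p}(\R^n,{\textstyle\bigwedge^m})}

\begin{document}

\title{A short proof of Wolfe's theorem for Sobolev cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petit, Rajala and Wenger extended Wolfe's theorem on flat cochains by showing that, for a range of exponents, Sobolev cochains in $\R^n$ correspond isometrically to Sobolev differential forms. We give a short and self-contained proof of their theorem in its full range. A blow-up argument produces a form which agrees with a given cochain on almost every translate of each polyhedron. Sliding small cubes along well-chosen segments then shows that this form determines the cochain.
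\end{abstract}

\maketitle

\section{Introduction}

Whitney's geometric integration theory \cite{Whi57} describes an $m$-dimensional integrand in $\R^n$ as a cochain, that is, through its values on the space $\poly m$ of polyhedral $m$-chains. One then asks which cochains come from differential forms. Wolfe's theorem, see \cite[Chapter IX]{Whi57}, answers this for cochains which are bounded in the flat norm: they correspond isometrically to bounded forms with bounded exterior derivative.

Rajala and Wenger \cite{RW13} replaced the uniform bounds on a cochain $X$ by the inequalities
\begin{equation}\label{eq:upper}
|X(T)|\leq\int h\,d\|T\|\qquad\text{and}\qquad |X(\bdry S)|\leq\int g\,d\|S\|
\end{equation}
for $T\in\poly m$ and $S\in\poly{m+1}$, where $\|T\|$ and $\|S\|$ are the mass measures. The cochains which admit such an \emph{upper norm} $h\in L^q(\R^n)$ and \emph{upper gradient} $g\in L^p(\R^n)$ give rise to a normed space $W_{q,p}(\poly m)$. Its counterpart is the space $\forms$ of $m$-forms $\omega\in L^q$ with $d\omega\in L^p$; see Section~\ref{sec:prelim} for the definitions. The purpose of this paper is to give a simpler proof of the following theorem of Petit, Rajala and Wenger \cite[Theorem 1.1]{PRW15}.

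\begin{theorem}\label{thm:main}
Let $1\leq m\leq n$, and let $1<q,p<\infty$ satisfy
\begin{equation}\label{eq:exponents}
p>n-m\qquad\text{or}\qquad q\leq\frac{pn}{n-p}.
\end{equation}
Then there is a linear isometry of $W_{q,p}(\poly m)$ onto $\forms$.
\end{theorem}

The proof in \cite{PRW15}, which is the only one we know of, reads off a form from the values of $X$ on coordinate planes. To recover $X$ from this form, it replaces $X$ by its averages $X_r$ over translations and applies the Federer--Fleming deformation theorem to them. Most of the work goes into showing that $X_r\to X$ outside an exceptional family of chains. That step uses continuity estimates from \cite{RW13}, the maximal function theorem, and a lower bound for the mass of fillings, which in turn rests on slicing of normal currents and on Almgren's criterion for Lipschitz neighborhood retracts.

Our proof needs neither the convergence of the averages nor the deformation theorem. Besides basic real analysis, it uses only Stokes' theorem, the formula for the boundary of a prism and, if $p\leq n-m$, the Hardy--Littlewood--Sobolev inequality. We say that a form $\omega$ \emph{represents} $X$ if, for every oriented convex $m$-polyhedron $\sigma$,
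\begin{equation}\label{eq:represents}
X(\sigma+x)=\int_{\sigma+x}\omega\qquad\text{for almost every }x\in\R^n.
\end{equation}
The main point is that this weak relation determines the cochain.

\begin{theorem}\label{thm:vanishing}
Let $m,q,p$ be as in Theorem~\ref{thm:main}, and let $X$ be a cochain on $\poly m$ with an upper norm in $L^q(\R^n)$ and an upper gradient in $L^p(\R^n)$. If the zero form represents $X$, then $X=0$ in $W_{q,p}(\poly m)$.
\end{theorem}

Here is the idea. To compare $X(T)$ with $X(T+x)$ one needs a potential of $h$ to be integrable over $\bdry T$, whereas one may only assume integrability over $T$. The filling estimate in \cite{PRW15} serves to bridge this gap. We avoid the gap by never moving $T$. On each polyhedron of $T$ the cochain has a density, so it is enough to treat small cubes inside that polyhedron. These cubes are ours to choose, and by Fubini's theorem almost all of them have a good boundary.

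It remains to pass between forms and cochains without increasing norms. In one direction we mollify the form. In the other we take the densities of $X$ on planes of every direction, and blow up a triangular prism to see that they depend linearly on the direction. Working with all directions at once replaces the deformation theorem and also gives the exact norm.

Several ingredients are borrowed. The cochain induced by a form, and the estimate for $X(T+x)$ along segments, come from \cite{RW13}. The densities on planes and the use of Riesz potentials to control prisms come from \cite[Sections 3 and 5]{PRW15}. The linearity argument is a version of Cauchy's tetrahedron argument and of Whitney's algebraic criterion for multicovectors \cite[Chapter V]{Whi57}; in codimension one it was adapted to discontinuous fluxes by Gurtin--Martins \cite{GM76} and \v Silhav\'y \cite{Sil85}. For other descriptions of Sobolev forms by their integrals over polyhedra, see Gol'dshtein--Kuz'minov--Shvedov \cite{GKS83} and Kangasniemi \cite{Kan24}. No result of these works is assumed below.

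Section~\ref{sec:prelim} contains the definitions and two elementary lemmas. Theorem~\ref{thm:vanishing} is proved in Section~\ref{sec:vanishing}. The two constructions are carried out in Sections~\ref{sec:form} and~\ref{sec:cochain}, for all finite exponents, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $1\leq m\leq n$ and $1\leq q,p<\infty$. The spaces and norms are those of \cite{PRW15}. Forms and chains of degree greater than $n$ are zero.

\subsection{Forms and chains in $\R^n$}
The comass $\|\nu\|$ of an $m$-covector $\nu$ is the supremum of $\langle\nu,\tau\rangle$ over simple unit $m$-vectors $\tau$. For a form $\omega$, always taken with Borel coefficients, $\|\omega\|_q$ is the $L^q$-norm of $x\mapsto\|\omega(x)\|$. The space $\forms$ consists of the $m$-forms $\omega\in L^q$ whose distributional exterior derivative lies in $L^p$, and
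$$\|\omega\|_{q,p}:=\max\{\|\omega\|_q,\|d\omega\|_p\}.$$

An \emph{$m$-cell} $\sigma$ is a compact convex $m$-dimensional polyhedron, oriented by a simple unit $m$-vector $\tau$. We put $\vec\sigma:=\haus^m(\sigma)\tau$. The elements of $\poly m$ are the finite real combinations of $m$-cells, up to subdivision, where reversing the orientation changes the sign. Each $T\in\poly m$ can be written as $\sum a_i\sigma_i$ with non-overlapping cells and $a_i\neq0$. Then $\|T\|:=\sum|a_i|\,\haus^m|_{\sigma_i}$ and $\mass(T):=\|T\|(\R^n)$. We write $T+x$ for the translate of $T$ by $x\in\R^n$, and $\delta_rT$ for its image under $y\mapsto ry$.

For a Borel function $f:\R^n\to[0,\infty]$ set $f_T(x):=\int f\,d\|T+x\|$. Minkowski's integral inequality gives
\begin{equation}\label{eq:minkowski}
\|f_T\|_q\leq\mass(T)\|f\|_q.
\end{equation}
In particular, for $\omega\in L^q$ the integral in \eqref{eq:represents} exists for almost every $x$, and the validity of \eqref{eq:represents} is unaffected by changing $\omega$ on a null set.

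For $v\in\R^n$, the prism $\Pi_vT$ is the polyhedral chain obtained as the image of $[0,1]\times T$ under $(t,y)\mapsto y+tv$, degenerate cells being discarded. It satisfies
\begin{equation}\label{eq:prism}
(T+v)-T=\bdry\Pi_vT+\Pi_v\bdry T,\qquad \int f\,d\|\Pi_vT\|\leq|v|\int_0^1f_T(tv)\,dt;
\end{equation}
see \cite[4.1.9]{Fed69}. The inequality also holds for $0$-chains.

\subsection{Sobolev cochains and their densities}
\begin{defn}
A \emph{cochain} on $\poly m$ is a function $X:\poly m\to[-\infty,\infty]$ such that $X(0)=0$ and, for all $T,R\in\poly m$,
$$|X(T)|\leq|X(T+R)|+|X(R)|,$$
with $X(T+R)=X(T)+X(R)$ if these three values are finite.
\end{defn}

Equivalently, $\{T:|X(T)|<\infty\}$ is a subgroup of $\poly m$ on which $X$ is additive. Borel functions $h,g:\R^n\to[0,\infty]$ are an upper norm and an upper gradient of $X$ if the respective inequality in \eqref{eq:upper} holds for all chains. Let $\cW_{q,p}(\poly m)$ be the set of cochains for which
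$$\|X\|_{q,p}:=\max\{\inf\|h\|_q,\inf\|g\|_p\}$$
is finite, where $h$ ranges over the upper norms and $g$ over the upper gradients of $X$. Linear combinations of cochains are formed pointwise, with the value $\infty$ wherever a term is infinite. Identifying $X_1$ and $X_2$ when $\|X_1-X_2\|_{q,p}=0$ gives the normed space $W_{q,p}(\poly m)$.

The coboundary of $X$ is the cochain $dX(S):=X(\bdry S)$ on $\poly{m+1}$. Its upper norms are exactly the upper gradients of $X$, and it has the upper gradient $0$. Thus $dX\in\cW_{p,p}(\poly{m+1})$ whenever $X\in\cW_{q,p}(\poly m)$.

\begin{lemma}\label{lem:density}
Let $X$ be a cochain on $\poly m$ with upper norm $h$. Let $E$ be an $m$-cell or an oriented affine $m$-plane, and suppose that $h$ is $\haus^m$-integrable on compact subsets of $E$. Then there is a Borel function $\lambda$ on $E$ such that $|\lambda|\leq h$ and
$$X(a\sigma)=a\int_\sigma\lambda\,d\haus^m$$
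for all $a\in\R$ and all $m$-cells $\sigma\subset E$ oriented like $E$.
\end{lemma}

\begin{proof}
Identify the $m$-chains in $E$ with their multiplicity functions $\theta$, and let $\mu:=h\,\haus^m|_E$. Since $|X(\theta)|\leq\|\theta\|_{L^1(\mu)}<\infty$, the cochain is additive and $L^1(\mu)$-continuous on these functions, hence linear. By the Hahn--Banach theorem and the duality of $L^1(\mu)$ and $L^\infty(\mu)$, there is a Borel function $b$ with $|b|\leq1$ and $X(\theta)=\int\theta b\,d\mu$. Take $\lambda:=bh$.
\end{proof}

\subsection{Translates of chains}
Given a cochain $X$ and a chain $T$, we write
$$u_T(x):=X(T+x).$$

\begin{lemma}\label{lem:translates}
Let $X$ be a cochain on $\poly m$ with upper norm $h\in L^q(\R^n)$ and upper gradient $g\in L^p(\R^n)$, and let $T\in\poly m$.
\begin{enumerate}
\item[(i)] If $g_T+h_{\bdry T}$ is integrable over a compact segment $I$, and $u_T$ is finite at some point of $I$, then $u_T|_I$ is finite and continuous.
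\item[(ii)] The function $u_T$ is Lebesgue measurable.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x,y\in I$, apply \eqref{eq:prism} to $T+x$ with $v=y-x$. Together with \eqref{eq:upper} this gives
$$\bigl|X\bigl((T+y)-(T+x)\bigr)\bigr|\leq\int_{[x,y]}(g_T+h_{\bdry T})\,d\haus^1<\infty.$$
Hence $u_T$ is finite on all of $I$, the left side equals $|u_T(y)-u_T(x)|$, and (i) follows.

By \eqref{eq:minkowski}, the functions $g_T+h_{\bdry T}$ and $h_T\geq|u_T|$ are locally integrable. So, by (i), $u_T$ is finite and continuous on almost every line parallel to each coordinate axis. Any function $u$ with this property is measurable, by Lebesgue's classical argument for separately continuous functions. Indeed, this is clear for $n=1$. For $n>1$, Fubini's theorem for null sets and induction show that $u(\cdot,t)$ is measurable on $\R^{n-1}$ for almost every $t$. Choose $s\in\R$ so that this holds for all $t\in s+\mathbb Q$. Then the measurable functions $(x',t)\mapsto u(x',s+\lfloor k(t-s)\rfloor/k)$, $k\in\mathbb N$, converge to $u$ almost everywhere.
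\end{proof}

\section{Vanishing of cochains}\label{sec:vanishing}

In this section we prove Theorem~\ref{thm:vanishing}, and we assume that $1<q,p<\infty$ satisfy \eqref{eq:exponents}.

\subsection{An auxiliary estimate}
For a Borel function $f:\R^n\to[0,\infty]$ define
\begin{equation}\label{eq:J}
Jf(x):=\int_{B(0,1)}\int_0^1f(x+tv)\,dt\,dv=\int_0^1t^{-n}\int_{B(x,t)}f(y)\,dy\,dt.
\end{equation}
This function is Borel, and $J$ is bounded on $L^q(\R^n)$ by Minkowski's inequality. Condition \eqref{eq:exponents} enters only through the next lemma.

\begin{lemma}\label{lem:J}
Let $g\in L^p(\R^n)$ be non-negative and Borel. Then there is a non-negative Borel function $f_0\in L^q(\R^n)$ such that $Jg$ is integrable over every $m$-cell over which $f_0$ is integrable.
\end{lemma}

\begin{proof}
Suppose that $p>n-m$, and let $\sigma$ be an $m$-cell. For $0<t\leq1$ its $t$-neighborhood $N_t$ satisfies $\lm^n(N_t)\leq Ct^{n-m}$. Fubini's theorem and H\"older's inequality give
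$$\int_\sigma t^{-n}\int_{B(x,t)}g(y)\,dy\,d\haus^m(x)\leq C't^{m-n}\int_{N_t}g(y)\,dy\leq C''t^{-(n-m)/p}\|g\|_p,$$
with constants independent of $t$. The right side is integrable over $(0,1)$, so we can take $f_0=0$.

If $p\leq n-m$, then $1<p<n$ and $q\leq p^*:=pn/(n-p)$. By \eqref{eq:J} we have $Jg\leq g*|\cdot|^{1-n}$. The Hardy--Littlewood--Sobolev inequality \cite[Chapter V, Theorem 1]{Ste70} says that convolution with $|\cdot|^{1-n}$ maps $L^p(\R^n)$ into $L^{p^*}(\R^n)$ when $1<p<n$. Hence $f_0:=\chi_{\{Jg>1\}}Jg$ lies in $L^q(\R^n)$, and $Jg\leq1+f_0$.
\end{proof}

\subsection{Proof of the vanishing theorem}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Let $h\in L^q(\R^n)$ be an upper norm and $g\in L^p(\R^n)$ an upper gradient of $X$. With $f_0$ from Lemma~\ref{lem:J}, set
$$f:=h+Jh+f_0\in L^q(\R^n).$$
Let $\sigma$ be an $m$-cell over which $f$ is integrable. Then $h$, $Jh$ and $Jg$ are integrable over $\sigma$. We claim that the density $\lambda$ of $X$ on $\sigma$, given by Lemma~\ref{lem:density}, vanishes $\haus^m$-almost everywhere.

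First let $Q\subset\sigma$ be an $m$-cube with $\int Jh\,d\|\bdry Q\|<\infty$. Then
$$\int_{B(0,1)}\int_0^1(g_Q+h_{\bdry Q})(tv)\,dt\,dv=\int Jg\,d\|Q\|+\int Jh\,d\|\bdry Q\|<\infty.$$
By hypothesis $u_Q=0$ almost everywhere in $\R^n$. So we can choose $v\neq0$ such that, on the segment $[0,v]$, the function $g_Q+h_{\bdry Q}$ is integrable and $u_Q$ vanishes $\haus^1$-almost everywhere. By Lemma~\ref{lem:translates}(i), $u_Q$ is continuous on this segment. Therefore $X(Q)=u_Q(0)=0$.

Now let $z$ be a Lebesgue point of $\lambda$ in the relative interior of $\sigma$. Let $Q_r\subset\sigma$, $0<r\leq r_0$, be parallel $m$-cubes with center $z$ and side length $2r$, oriented like $\sigma$. By Fubini's theorem,
$$\int_0^{r_0}\int Jh\,d\|\bdry Q_r\|\,dr=\int_{Q_{r_0}}Jh\,d\haus^m<\infty.$$
Thus $\int_{Q_r}\lambda\,d\haus^m=X(Q_r)=0$ for almost every $r$, and so $\lambda(z)=0$. This proves the claim.

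It follows that $X(a\sigma)=0$ for all $a\in\R$. Writing a chain as a combination of non-overlapping cells, we conclude that $X(T)=0$ whenever $\int f\,d\|T\|<\infty$. Hence $\varepsilon f$ is an upper norm of $X$ for every $\varepsilon>0$, and $X$ has upper norms of arbitrarily small $L^q$-norm.

If $m=n$, then $0$ is an upper gradient of $X$ and we are done. If $m<n$, then $dX\in\cW_{p,p}(\poly{m+1})$ is represented by the zero form, because the boundary of a cell is a finite sum of cells. Moreover, \eqref{eq:exponents} holds in every degree when the two exponents are equal. What we have just proved therefore applies to $dX$, and shows that $X$ has upper gradients of arbitrarily small $L^p$-norm. Thus $\|X\|_{q,p}=0$.
\end{proof}

\section{From forms to cochains}\label{sec:form}

We use the construction of \cite{RW13} and \cite[Section 4]{PRW15}. The majorants below are those which appear in the usual proof of Fuglede's lemma \cite{Fug57}.

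\begin{proposition}\label{prop:form}
Every $\omega\in\forms$ represents a cochain $X^\omega\in\cW_{q,p}(\poly m)$ with $\|X^\omega\|_{q,p}\leq\|\omega\|_{q,p}$.
\end{proposition}

\begin{proof}
By mollification, choose smooth forms $\omega_j$ with $\|\omega_j-\omega\|_{q,p}\leq2^{-j}$. Let $X^\omega(T):=\lim_j\int_T\omega_j$ if the limit exists in $\R$, and $X^\omega(T):=\infty$ if not. This is a cochain. Set
\begin{align*}
h_k(x)&:=\|\omega(x)\|+\sum_{j\geq k}\|\omega_j(x)-\omega(x)\|,\\
g_k(x)&:=\|d\omega(x)\|+\sum_{j\geq k}\|d\omega_j(x)-d\omega(x)\|.
\end{align*}
If $\int h_k\,d\|T\|<\infty$, then $X^\omega(T)=\int_T\omega$. So $h_k$ is an upper norm of $X^\omega$ and, by \eqref{eq:minkowski}, $\omega$ represents $X^\omega$. If $\int g_k\,d\|S\|<\infty$, then Stokes' theorem gives $X^\omega(\bdry S)=\lim_j\int_Sd\omega_j=\int_Sd\omega$. So $g_k$ is an upper gradient. Consequently $\|X^\omega\|_{q,p}\leq\|\omega\|_{q,p}+2^{1-k}$ for every $k$.
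\end{proof}

\section{From cochains to forms}\label{sec:cochain}

This section is devoted to the converse of Proposition~\ref{prop:form}.

\begin{proposition}\label{prop:cochain}
Every $X\in\cW_{q,p}(\poly m)$ is represented by a unique form $\omega^X\in\forms$, and $\|\omega^X\|_{q,p}\leq\|X\|_{q,p}$.
\end{proposition}

We obtain the form and its derivative by applying the following lemma to $X$ and to $dX$.

\begin{lemma}\label{lem:representation}
Let $X$ be a cochain on $\poly m$ with upper norm $h\in L^q(\R^n)$ and upper gradient $g\in L^p(\R^n)$. Then $X$ is represented by a unique $m$-form $\omega\in L^q$, and $\|\omega(x)\|\leq h(x)$ for almost every $x$.
\end{lemma}

\begin{proof}
Given a simple unit $m$-vector $\tau$, fix a unit $m$-cube $Q$ centered at $0$ and oriented by $\tau$, and put
$$\lambda_\tau(x):=\limsup_{k\to\infty}k^mu_{\delta_{1/k}Q}(x),\qquad k\in\mathbb N.$$
This function is measurable by Lemma~\ref{lem:translates}(ii). Lemma~\ref{lem:density} applies to almost every affine plane oriented by $\tau$. On each such plane, $\lambda_\tau$ agrees $\haus^m$-almost everywhere with the density of $X$, by the Lebesgue differentiation theorem. Hence $|\lambda_\tau|\leq h$ and $\lambda_{-\tau}=-\lambda_\tau$ almost everywhere in $\R^n$, and every $m$-cell $\sigma$ oriented by $\tau$ satisfies
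\begin{equation}\label{eq:density}
u_\sigma(x)=\int_\sigma\lambda_\tau(x+y)\,d\haus^m(y)\qquad\text{for almost every }x.
\end{equation}
Define a map $F$ from simple $m$-vectors to $L^q(\R^n)$ by $F(t\tau):=t\lambda_\tau$ for $t\in\R$. By \eqref{eq:density} and the continuity of translations in $L^q(\R^n)$,
\begin{equation}\label{eq:blowup}
r^{-m}u_{\delta_r\sigma}=\int_\sigma\lambda_\tau(\,\cdot+ry)\,d\haus^m(y)\longrightarrow F(\vec\sigma)\qquad\text{in $L^q(\R^n)$ as }r\to0^+.
\end{equation}

Let $S$ be an $(m+1)$-cell, and write $\bdry S=\sum_i\sigma_i$ as the sum of its oriented faces. By additivity, \eqref{eq:upper} and \eqref{eq:minkowski},
$$\Bigl\|\sum_ir^{-m}u_{\delta_r\sigma_i}\Bigr\|_p\leq r^{-m}\|g_{\delta_rS}\|_p\leq r\,\mass(S)\|g\|_p.$$
Letting $r\to0$ and comparing with \eqref{eq:blowup}, we obtain
\begin{equation}\label{eq:faces}
\sum_iF(\vec\sigma_i)=0.
\end{equation}

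We claim that for all $a,b,v_2,\dots,v_m\in\R^n$, with $\zeta:=v_2\wedge\dots\wedge v_m$,
\begin{equation}\label{eq:additive}
F((a+b)\wedge\zeta)=F(a\wedge\zeta)+F(b\wedge\zeta).
\end{equation}
If these $m+1$ vectors are linearly dependent, then the three arguments are multiples of one simple $m$-vector, and \eqref{eq:additive} follows from the definition of $F$. Otherwise let $S$ be the product of the triangle with vertices $0,a,a+b$ and the parallelepiped spanned by $v_2,\dots,v_m$. (For $m=1$, $S$ is the triangle and $\zeta=1$.) The edges of the triangle give three faces, whose $m$-vectors are $a\wedge\zeta$, $b\wedge\zeta$ and $-(a+b)\wedge\zeta$. The remaining faces come in pairs of oppositely oriented translates, which cancel in \eqref{eq:faces}. This proves \eqref{eq:additive}.

Thus $(v_1,\dots,v_m)\mapsto F(v_1\wedge\dots\wedge v_m)$ is alternating and multilinear, and $F$ extends to a linear map $\bigwedge_m\R^n\to L^q(\R^n)$. In other words, there is an $m$-form $\omega\in L^q$ such that, for each $\tau$, we have $\langle\omega,\tau\rangle=\lambda_\tau$ almost everywhere. By \eqref{eq:density}, $\omega$ represents $X$. Letting $\tau$ run through a countable dense set of simple unit $m$-vectors gives $\|\omega(x)\|\leq h(x)$ almost everywhere.

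Finally, if $\omega'\in L^q$ also represents $X$, then $r^{-m}u_{\delta_r\sigma}\to\langle\omega',\vec\sigma\rangle$ for every $m$-cell $\sigma$, as in \eqref{eq:blowup}. Hence $\omega'=\omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cochain}]
By Lemma~\ref{lem:representation}, $X$ is represented by a unique form $\omega\in L^q$, and $\|\omega\|_q\leq\|h\|_q$ for every upper norm $h$. This settles the case $m=n$. If $m<n$, then $dX$ is likewise represented by a form $\eta\in L^p$, and $\|\eta\|_p\leq\|g\|_p$ for every upper gradient $g$ of $X$. It suffices to show that $d\omega=\eta$. For every $(m+1)$-cell $S$ we have
$$\int_{\bdry S+x}\omega=X(\bdry S+x)=\int_{S+x}\eta\qquad\text{for almost every }x.$$
Multiply by $\varphi(-x)$, where $\varphi\in C_c^\infty(\R^n)$, and integrate in $x$. With Stokes' theorem this gives
$$\int_Sd(\varphi*\omega)=\int_{\bdry S}\varphi*\omega=\int_S\varphi*\eta.$$
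As $S$ is arbitrary, the smooth forms $d(\varphi*\omega)$ and $\varphi*\eta$ coincide. Letting $\varphi$ run through an approximate identity, we get $d\omega=\eta$ in the sense of distributions.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The relation \eqref{eq:represents} is preserved by linear combinations. By Proposition~\ref{prop:cochain}, the assignment $X\mapsto\omega^X$ therefore induces a linear map
$$\Phi:W_{q,p}(\poly m)\to\forms$$
which does not increase norms. It is injective by Theorem~\ref{thm:vanishing}. Given $\omega\in\forms$, the cochain $X^\omega$ of Proposition~\ref{prop:form} satisfies $\Phi(X^\omega)=\omega$, and so
$$\|\omega\|_{q,p}\leq\|X^\omega\|_{q,p}\leq\|\omega\|_{q,p}.$$
Hence $\Phi$ is bijective and isometric, and its inverse is the integration map $\omega\mapsto X^\omega$.
\end{proof}

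\begin{remark}
The proof also covers some endpoints which are excluded in \cite{PRW15}. The assumption $q>1$ was never used, and $p>1$ was used only in the second case of Lemma~\ref{lem:J}. If $p=1\leq n-m$ and $q<n/(n-1)$, then $Jg\leq g*(\chi_{B(0,1)}|\cdot|^{1-n})\in L^q(\R^n)$ by Young's inequality, and one can take $f_0=Jg$. So Theorem~\ref{thm:main} remains true for $q=1$, and for $p=1$ provided that $m=n$ or $q<n/(n-1)$.
\end{remark}

\end{document}
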